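\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\PP{\mathbb P}
\newcommand\TT{\mathbb T}
\renewcommand\P{\mathbf P}
\newcommand\F{\mathbf F}
\newcommand\M{\mathbf M}
\newcommand\X{\mathbf X}
\newcommand\cO{\mathcal O}
\newcommand\cH{\mathcal H}
\newcommand\Ed{E_\bullet}
\newcommand\wt{\widetilde}
\newcommand\To{\longrightarrow}
\newcommand\into{\hookrightarrow}
\newcommand\vir{\mathrm{vir}}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator\rk{rank}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\tot{tot}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}

\title{Quantum Lefschetz by one blow up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}\noindent
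We give a short proof of Oh and Thomas's two formulae for the virtual cycle of the zero locus of a section of a 2-term complex.

Jouanolou's trick provides a global Kuranishi chart. After adding one variable to it, the cosection-localised cycle can be read off from its definition. No shifted symplectic geometry, square root Euler classes, deformation invariance or torus localisation is needed.
\end{abstract}
\maketitle

\section*{Introduction}
In genus 0 the stable maps to a quintic threefold are cut out of the stable maps to $\PP^4$ by a section of a vector bundle, and their virtual cycle is its Euler class. In higher genus there is only a 2-term complex. Chang and Li \cite{CL} recovered the invariants of the quintic, up to sign, by adding ``$p$-fields'' dual to the $h^1$ of this complex and then applying the cosection localisation of Kiem and Li \cite{KL}. Their result was extended to other targets in \cite{CJW,KO,Pi}, among other papers.

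Oh and Thomas \cite{OT2} showed that it is a case of a general fact about derived zero loci. Their data are
\begin{itemize}
\item a quasi-smooth derived Deligne-Mumford stack $\P$ of virtual dimension $p$, such that $P=\pi_0(\P)$ has the resolution property,
\item a perfect complex $\Ed$ of rank $e$ on $\P$, whose restriction to $P$ is represented by a map $\delta\colon E_0\to E_1$ of bundles of ranks $e_0,e_1$,
\item a section $s\in H^0(\Ed)$, with derived zero locus $\iota\colon\M\into\P$.
\end{itemize}
The space of $p$-fields is $\F:=\Spec_{\P}\Sym^\bullet(\Ed[1])$. It is quasi-smooth, and its zero section gives inclusions $M\subset P\subset F$ of the underlying stacks. Since $\Ed[1]$ is a summand of $\Sym^\bullet(\Ed[1])$, the section $s$ defines a function $\tilde s$ of degree $-1$ on $\F$. Differentiating it gives a cosection
$$
h^1(d\tilde s)\,\colon\ h^1\big(\TT_{\F}|_F\big)\To\cO_F.
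$$

\begin{thm*}[Oh-Thomas]
The image of $h^1(d\tilde s)$ is the ideal of $M\subset F$ precisely when $\M$ is quasi-smooth. When it is, the virtual cycle of $\F$ localised by this cosection satisfies
\begin{equation}\label{main}
[\F]^{\loc}\ =\ (-1)^e\,[\M]^{\vir}\ \in\ A_{p-e}(M),
\end{equation}
and
\begin{equation}\label{euler}
\iota_*\big(e(E_1)\cap[\M]^{\vir}\big)\ =\ e(E_0)\cap[\P]^{\vir}\ \in\ A_{p-e_0}(P).
\end{equation}
\end{thm*}

The proof of \eqref{main} in \cite{OT2} computes the virtual cycle \cite{OT1} of $T^*[-2]\M$ in two ways. It uses square root Euler classes and an isotropic form of the rational equivalence of Kim-Kresch-Pantev \cite{KKP}, whose functoriality theorem also gives \eqref{euler}. Kiem and Park \cite{KP} obtain a generalisation of \eqref{main} by identifying cosection-localised cycles with virtual Lagrangian cycles of $(-2)$-shifted symplectic stacks. For moduli of curves, \cite{CL,CJW} deform the target to a normal cone, and \cite{CJW} evaluates the limit by torus localisation.

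We compute $[\F]^{\loc}$ directly instead. Kiem and Li define it by blowing up the zeros of the cosection and intersecting with the exceptional divisor. We present $\F$ inside the total space of $W=E_1^*\oplus E_0$ in such a way that the cosection vanishes exactly on the \emph{zero section}. The exceptional divisor is then the projective bundle $\PP(W)$, and on it the equations of $\F$ become the equations of $\M$. What is left is one Chern number of a projective space, which is the sign in \eqref{main}.

This calculation needs a global Kuranishi chart. But the Theorem can be checked on any affine bundle over $P$, and on a suitable one such a chart always exists.

Several ingredients are borrowed. The local model and the formula \eqref{stilde} for the cosection are those of \cite[Section 2]{OT2}. The extra variable is the usual graph construction, which also underlies the deformations in \cite{CL,CJW}. The final Chern number is the one in the example closing \cite[Section 2]{KL}. Jouanolou's trick \cite{Jo} has been applied to obstruction theories in \cite{Le,KLT,BKLT}. The lifting arguments of Section \ref{global} are standard (compare \cite[Theorem 1.13]{AHHR} and \cite[Proposition 7.3.1]{Tod}), but we give them in full.

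\subsection*{Plan of paper}
Sections \ref{Euler}, \ref{cosec} and \ref{blowup} assume that there is a global model. They prove \eqref{euler}, the statement about the image of the cosection, and \eqref{main} respectively. Section \ref{global} removes the assumption.

All stacks are quasi-separated and of finite type over $\C$. Bold letters denote derived stacks and plain letters their truncations. We usually suppress pullbacks of bundles and sections. Every classical stack we meet is a global quotient, so the results of \cite{Fu} apply to it by \cite{EG}. Chow groups have $\Q$ coefficients, but we never divide, so when $P$ is a scheme the proof also works over $\Z$.

\section{Localised Euler classes}\label{Euler}
A \emph{Kuranishi chart} $(Y,V,r)$ for a derived stack $\X$ consists of a smooth Deligne-Mumford stack $Y$ and a section $r$ of a bundle $V$ on it, whose derived zero locus is $\X$. Thus $\cO_{\X}$ is the Koszul cdga $(\Lambda^\bullet V^*,r)$, the tangent complex restricts to $\{T_Y\to V\}|_X$, and the virtual cycle \cite{BF} is
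$$
[\X]^{\vir}\ =\ 0^!_V[C_{X/Y}]\ =\ e(V,r)\cap[Y]\ \in\ A_*(X).
$$
Here $e(V,r)$ is the Euler class localised to the zeros of $r$, that is, the refined Gysin map of the zero section of $V$. These operators commute with flat pullback and with intersection with Cartier divisors. They are multiplicative in direct sums and push forward to the ordinary Euler class. If $r$ lies in a subbundle $K\subset V$ then
\begin{equation}\label{excess}
e(V,r)\ =\ e(V/K)\cap e(K,r).
\end{equation}
For all of this see \cite[Theorems 6.2--6.5 and Section 14.1]{Fu}.

By a \emph{global model} for $(\P,\Ed,s)$ we mean
\begin{itemize}
\item a Kuranishi chart $(A,B,t)$ for $\P$,
\item an extension of $\delta\colon E_0\to E_1$ from $P$ to $A$ whose pullback to $\P$ is $\Ed$,
\item a degree 0 cocycle of $\Lambda^\bullet B^*\otimes\{E_0\to E_1\}$ representing $s$. This is a section $s_0$ of $E_0$ and a map $s_1\colon B\to E_1$ over $A$ such that $s_1(t)=\delta(s_0)$.
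\end{itemize}
\emph{Until Section \ref{global} we fix a global model.}

The cdga $\cO_{\M}$ is obtained from $\cO_{\P}$ by freely adjoining $\Ed^\vee[1]$, with differential twisted by $s$. So it is freely generated over $\cO_A$ by $B^*\oplus E_0^*$ in degree $-1$ and $E_1^*$ in degree $-2$, with differential dual to
$$
\cO_A\xrightarrow{\ (t,\,s_0)\ }B\oplus E_0\xrightarrow{\ \psi\,:=\,(s_1,-\delta)\ }E_1.
$$
Hence $M\subset A$ is the zero locus of $(t,s_0)$ and $h^2(\TT_{\M}|_M)=\coker\psi|_M$. In particular
\begin{equation}\label{qs}
\M\text{ is quasi-smooth}\quad\Longleftrightarrow\quad\psi\text{ is onto along }M.
\end{equation}

Suppose this holds. The classes in $A_*(M)$ that we consider are unchanged by restricting to a neighbourhood of $M\subset A$, so in computing them we may assume that $\psi$ is onto everywhere. Then $(t,s_0)$ is a section of the bundle
$$
K\ :=\ \ker\psi.
$$
Since $K$ is quasi-isomorphic to $\{B\oplus E_0\to E_1\}$, we see that $\big(A,K,(t,s_0)\big)$ is a Kuranishi chart for $\M$. Therefore
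\begin{equation}\label{Mvir}
[\M]^{\vir}\ =\ e\big(K,(t,s_0)\big)\cap[A].
\end{equation}
Applying \eqref{excess} to $K\subset B\oplus E_0$ gives, in $A_*(M)$,
$$
e(E_1)\cap[\M]^{\vir}\ =\ e\big(B\oplus E_0,(t,s_0)\big)\cap[A]\ =\ e(E_0,s_0)\cap[\P]^{\vir}.
$$
Pushing forward to $P$ proves \eqref{euler}.

\section{The cosection}\label{cosec}
In any Kuranishi chart $(Y,V,r)$, a cocycle of degree $-1$ in $(\Lambda^\bullet V^*,r)$ is a map $\sigma\colon V\to\cO_Y$ with $\sigma(r)=0$. \emph{The cosection $h^1(d\sigma)$ is the map induced by $\sigma$} on $\coker(T_Y\to V)|_X$. Indeed, write $\sigma=\sum f_i\epsilon_i$ in a local frame $\epsilon_i$ of $V^*$. Then $d\sigma=\sum(f_i\,d\epsilon_i\pm\epsilon_i\,df_i)$, and the functions $\epsilon_i$ have degree $-1$, so they vanish on $X$.

The cdga $\cO_{\F}$ is freely generated over $\cO_A$ by $E_1$ in degree 0 and $B^*\oplus E_0$ in degree $-1$, with differential $(t,-\delta)$. So $\F$ has the Kuranishi chart
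\begin{equation}\label{small}
\big(\tot_A(E_1^*),\ B\oplus E_0^*,\ (t,-\delta^*\xi)\big),
\end{equation}
where $\xi$ is the tautological section of $E_1^*$. In this chart $\tilde s$ is the cocycle
\begin{equation}\label{stilde}
B\oplus E_0^*\ \ni\ (b,\eta)\ \longmapsto\ \langle\xi,s_1(b)\rangle+\langle s_0,\eta\rangle.
\end{equation}

We now add a variable $v\in E_0$ together with the equation $v=s_0$. That is, we set
$$
W\ :=\ E_1^*\oplus E_0,\qquad Y\ :=\ \tot_A(W),
$$
with tautological section $w=(\xi,v)$ of $W$, and on $Y$ we take
\begin{equation}\label{big}
V\ :=\ B\oplus E_0\oplus E_0^*,\qquad r\ :=\ \big(t,\ s_0-v,\ -\delta^*\xi\big).
\end{equation}
Define $\sigma$ to be the composition
\begin{equation}\label{sigma}
\sigma\,\colon\ V\xrightarrow{\ \psi\,\oplus\,\mathrm{id}\ }E_1\oplus E_0^*\,=\,W^*\xrightarrow{\ w\ }\cO_Y.
\end{equation}
Since $\psi(t,s_0)=0$, the first arrow takes $r$ to $(\delta v,-\delta^*\xi)$. Thus
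$$
\sigma(r)\ =\ \langle\xi,\delta v\rangle-\langle v,\delta^*\xi\rangle\ =\ 0.
$$

The middle component of $r$ cuts out the graph $\{v=s_0\}\cong\tot_A(E_1^*)$ transversally. So restricting to this graph and to $B\oplus E_0^*\subset V$ is a quasi-isomorphism from the Koszul cdga of \eqref{big} to that of \eqref{small}. It takes $\sigma$ to \eqref{stilde}. Therefore \emph{$(Y,V,r)$ is a Kuranishi chart for $\F$ in which $\sigma$ induces the cosection $h^1(d\tilde s)$}. By \eqref{big} we also have, scheme-theoretically,
$$
M\ =\ F\cap\{w=0\}.
$$

The first statement of the Theorem now follows. Suppose that $\M$ is quasi-smooth. By \eqref{qs} the first arrow of \eqref{sigma} is onto over a neighbourhood of $M\subset A$. Over this neighbourhood the image of $\sigma|_F$ is the ideal generated by $w$, which is the ideal of $M\subset F$. On the part of $F$ lying over $P\setminus M$ we have $v=s_0\ne0$, so both ideals are $\cO_F$.

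If $\M$ is not quasi-smooth then at some point of $M$ there is a $\xi\ne0$ annihilating the image of $\psi$. In particular $\delta^*\xi=0$. So $(\xi,0)\in Y$ is a point of $F\setminus M$ at which $\sigma$ vanishes, and the two ideals differ.

\section{Blowing up}\label{blowup}
We now prove \eqref{main}. As in Section \ref{Euler} we shrink $A$ so that $\psi$ is onto. Let $n:=\rk W=e_0+e_1$. If $n=0$ then $\F=\M$ and there is nothing to prove, so we assume $n>0$.

By \eqref{sigma} the zero locus of $\sigma$ is the zero section $A\subset Y$. Let $\rho\colon\wt Y\to Y$ be its blow up, with exceptional divisor
$$
D\ =\ \PP(W)\xrightarrow{\ \rho\ }A,
$$
and set $\wt F:=\rho^{-1}(F)$. On $\wt Y$ the section $w$ factors through a line subbundle $\cO(D)\subset W$, which restricts on $D$ to the tautological one. Call the quotient bundle $Q$. Then $\sigma$ factors through surjections $V\to W^*\to\cO(-D)$. The kernel $V'$ of their composition is a bundle sitting in an exact sequence
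\begin{equation}\label{KVQ}
0\To K\To V'\To Q^*\To0.
\end{equation}
Because $\sigma(r)=0$ and $\cO(-D)\to\cO_{\wt Y}$ is injective, $r$ is a section of $V'$.

We recall the definition \cite[Section 2]{KL} of the localised Gysin map $0^{!,\loc}_V$, which gives $[\F]^{\loc}$ when applied to $[C_{F/Y}]$. Take an integral cycle in $\{\sigma=0\}\subset V|_F$. If it lies over $M$, we intersect it with the zero section of $V|_M$. If not, it is $\rho_*c$ for its proper transform $c$ in $V'|_{\wt F}$, and we set
\begin{equation}\label{KL}
0^{!,\loc}_V(\rho_*c)\ =\ -\rho_*\big(D\cdot0^!_{V'}(c)\big)\ \in\ A_*(M).
\end{equation}
This formula holds for cycles $c$ lying over $D$ as well. For these $V/V'=\cO(-D)$ gives $-D\cdot0^!_{V'}(c)=0^!_V(c)$, and $0^!_V$ commutes with $\rho_*$. So \eqref{KL} holds for every cycle $c$ on $V'|_{\wt F}$.

Take $c=[C_{\wt F/\wt Y}]$. As $\rho$ is proper and birational, $\rho_*c=[C_{F/Y}]$ by \cite[proof of Proposition 4.2(a)]{Fu}. Therefore
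\begin{equation}\label{onD}
[\F]^{\loc}\ =\ -\rho_*\Big(D\cdot\big(e(V',r)\cap[\wt Y]\big)\Big)\ =\ -\rho_*\big(e(V',r)\cap[D]\big).
\end{equation}

\emph{But $\xi$ and $v$ vanish on $D$.} So by \eqref{big}, $r|_D=(t,s_0,0)$ is the pullback of the section of $K$ which cuts out $\M$. By \eqref{excess}, \eqref{KVQ} and \eqref{Mvir},
\begin{equation}\label{pull}
e(V',r)\cap[D]\ =\ e(Q^*)\cap\rho^*[\M]^{\vir}\ \in\ A_*\big(\PP(W)|_M\big).
\end{equation}
Writing $h=c_1(\cO_{\PP(W)}(1))$ we have
$$
e(Q^*)\ =\ (-1)^{n-1}\big(h^{n-1}+c_1(W)h^{n-2}+\dots+c_{n-1}(W)\big).
$$
Now $\rho_*(h^i\cap\rho^*\alpha)$ is $\alpha$ for $i=n-1$ and zero for $i<n-1$ \cite[Proposition 3.1(a)]{Fu}. So \eqref{onD} and \eqref{pull} give
$$
[\F]^{\loc}\ =\ (-1)^n\,[\M]^{\vir}.
$$
Since $n=e_0+e_1$ and $e=e_0-e_1$ have the same parity, this is \eqref{main}.

\section{The general case}\label{global}
We construct a smooth map $q\colon\P'\to\P$ such that $P'\to P$ is an affine bundle and $(\P',q^*\Ed,q^*s)$ has a global model. We then descend the Theorem along $q$. We may assume $P$ is connected, so that bundles have constant rank.

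Call a stack an \emph{affine quotient} if it is the quotient of an affine scheme by a reductive group. On such a stack quasi-coherent sheaves have no higher cohomology. In particular bundles are projective, and maps between bundles extend from closed substacks. Moreover invariant functions separate disjoint closed substacks. So any open neighbourhood of a closed substack contains one which is again an affine quotient. Below, ``shrinking'' means passing to such a neighbourhood.

\subsection*{An affine bundle}
By the theorem of Totaro and Gross \cite{Tot}, \cite[Theorem A]{Gr}, the resolution property for $P$ is equivalent to the existence of a presentation $P=[U/G]$ with $U$ quasi-affine and $G$ a general linear group. Embed $U$ equivariantly as an open subscheme of an affine $G$-scheme $\overline U$ of finite type. Let $H$ be a finite dimensional $G$-invariant space of functions generating the ideal of $\overline U\setminus U$. Then
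$$
U'\ :=\ \big\{(u,f)\in\overline U\times H\ \colon\ f(u)=1\big\}
$$
is an affine scheme. It is also a torsor over $U$ under the kernel of the surjection $H\otimes\cO_U\to\cO_U$. So $P':=[U'/G]$ is an affine quotient and $q\colon P'\to P$ is an affine bundle.

This bundle is the complement of a hyperplane bundle in the projective bundle associated to $H$. By excision and the projective bundle formula, $q^*$ is therefore an isomorphism on the Chow groups of $P$ and of its closed substacks.

\subsection*{Its derived structure}
Let $\P_k$ be $P$ with structure sheaf $\tau^{\ge-k}\cO_{\P}$, and set $J_k:=h^{-k}(\cO_{\P})$. Thus $\P_0=P$, and $\P_k=\P$ for $k\gg0$ because $\cO_{\P}$ is locally a Koszul complex. For $k\ge1$, the stack $\P_k$ is the square-zero extension of $\P_{k-1}$ by $J_k[k]$ associated to a derivation
$$
\kappa\,\colon\ \LL_{\P_{k-1}}\To J_k[k+1];
$$
see \cite[Corollary 7.4.1.28]{Lu}.

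Suppose we have extended $q$ to a smooth map $\P'_{k-1}\to\P_{k-1}$. The obstruction to extending $q^*\kappa$ across $q^*\LL_{\P_{k-1}}\to\LL_{\P'_{k-1}}$ lies in
$$
H^{k+2}\big(P',\,T_{P'/P}\otimes q^*J_k\big)\ =\ 0.
$$
A choice of extension defines a square-zero extension $\P'_k$ of $\P'_{k-1}$ by $q^*J_k[k]$, together with a map $\P'_k\to\P_k$. This map is smooth, because its truncation $q$ is smooth and it identifies $h^{-i}(\cO_{\P'_k})$ with $q^*h^{-i}(\cO_{\P_k})$ for all $i$. By induction we obtain a smooth map $q\colon\P'\to\P$.

\subsection*{The global model}
In this subsection we drop the primes, so $P=[U/G]$ with $U$ affine and $G$ reductive. Choose a locally free resolution $T_0\to T_1$ of $\TT_{\P}|_P$. Replace $U$ by the fibre product of the frame bundles of $E_0,E_1,T_0,T_1$ over $U$, and $G$ by its product with the four corresponding general linear groups. This does not change $P$, and $U$ is still affine, but now the four bundles come from representations of $G$.

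Embed $U$ as a closed invariant subscheme of a representation $R$ of $G$. Then $P$ is a closed substack of the smooth affine quotient $A:=[R/G]$, and the four bundles extend to $A$. After shrinking, $A$ has finite stabilisers and so is Deligne-Mumford. The embedding $P\into A$ extends over each $\P_k$ in turn, because the obstructions lie in $H^{k+1}(P,T_A\otimes J_k)=0$. So we get $\P\into A$.

\smallskip$\bullet$ \emph{The bundle $B$.} By projectivity the derivative $\TT_{\P}|_P\to T_A|_P$ is represented by a map $T_0\to T_A$ over $P$. The derivative is injective on Zariski tangent spaces, so $T_0\to T_1\oplus T_A$ is injective on every fibre over $P$. Extend this map to $A$, shrink $A$ until it is injective on all fibres, and let $B$ be its cokernel. Then
$$
\LL_{\P/A}|_P\ \cong\ B^*|_P[1].
$$

$\bullet$ \emph{The section $t$.} Let $I$ be the homotopy fibre of $\cO_A\to\cO_{\P}$, a complex in degrees $\le0$. The universal derivation identifies $h^0(I)|_P$ with $h^{-1}(\LL_{\P/A})=B^*|_P$ \cite[Theorem 7.4.3.1]{Lu}. By projectivity $B^*\to B^*|_P$ lifts to a map $B^*\to I$. Such a map is a section $t$ of $B$ together with a nullhomotopy of $t|_{\P}$, so it defines a closed embedding of $\P$ into the derived zero locus of $t$. By construction this embedding induces an isomorphism of cotangent complexes relative to $A$. It is therefore \'etale, and so an isomorphism onto an open and closed substack. Shrinking $A$ to remove the complement makes $(A,B,t)$ a Kuranishi chart for $\P$.

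\smallskip$\bullet$ \emph{The complex.} Extend $\delta$ to $A$ and let $\Ed'$ be the pullback of $\{E_0\to E_1\}$ to $\P$. The complex $\cH:=\Ed^\vee\otimes\Ed'$ has amplitude $[-1,1]$. So $\cH\otimes\tau^{\le-1}\cO_{\P}$ lies in degrees $\le0$ and has no $H^1$, which means that $H^0(\cH)\to H^0(\cH|_P)$ is onto. The isomorphism $\Ed|_P\cong\Ed'|_P$ therefore lifts to a map $\Ed\to\Ed'$, which is an isomorphism by Nakayama's lemma.

\smallskip$\bullet$ \emph{The cocycle.} Since $A$ is an affine quotient, $H^0(\Ed)$ is computed by the global sections of $\Lambda^\bullet B^*\otimes\{E_0\to E_1\}$. So $s$ is represented by a cocycle $(s_0,s_1)$, and the global model is complete.

\subsection*{Descent}
We restore the primes. By Sections \ref{Euler}--\ref{blowup} the Theorem holds for $(\P',q^*\Ed,q^*s)$. The associated $\M',\,\F'$ and shifted function are the base changes of $\M,\,\F$ and $\tilde s$ by $q$.

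Let $\X$ be $\P$ or $\F$, or $\M$ if it is quasi-smooth. As $X$ is affine over $P$, it has the resolution property and $X'$ is an affine quotient. Choose a resolution $T_0\to T_1$ of $\TT_{\X}|_X$. The triangle of tangent complexes of $\X'\to\X$ splits on $X'$, since its class lies in $H^1(X',q^*\LL_{\X}|_{X'}\otimes T_{X'/X})=0$. Thus
$$
\TT_{\X'}|_{X'}\ \cong\ \big\{q^*T_0\oplus T_{X'/X}\To q^*T_1\big\}.
$$
In particular the obstruction sheaf and cosection of $\F'$ are pulled back from $\F$. Quasi-smoothness and equality of ideals can both be checked on a smooth cover, so the first statement of the Theorem descends.

Because $q$ is smooth, the Behrend-Fantechi cone of $\X'$ in $q^*T_1$ is the pullback of that of $\X$ in $T_1$ \cite[Proposition 3.14]{BF}. The ordinary Gysin map commutes with flat pullback. So does the localised one, since it is built as in \eqref{KL} from a blow up, ordinary Gysin maps, intersection with a divisor and proper pushforward. Hence
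$$
q^*[\P]^{\vir}=[\P']^{\vir},\qquad q^*[\M]^{\vir}=[\M']^{\vir},\qquad q^*[\F]^{\loc}=[\F']^{\loc}.
$$
Finally $q^*$ commutes with $\iota_*$ and with Euler classes, and it is injective on $A_*(M)$ and $A_*(P)$. So \eqref{main} and \eqref{euler} for $\P'$ imply the same formulae for $\P$. \qed

\end{document}
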